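\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eqd}{\stackrel{(d)}{=}}

\title{Reflected Brownian motion, an explicit martingale,\\
and the extended Ray--Knight theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Delmas' extension of the second Ray--Knight theorem,
for a drift of either sign and jointly in the level and the initial mass. We
insert one explicit function into the It\^o--Tanaka formula and stop the
resulting martingale at the inverse local times. This yields at once the
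Feller law, the independence of the increments, and the existence of the
projective limit. The classical Ray--Knight theorem is not assumed.
\end{abstract}

\noindent\emph{Keywords:} Ray--Knight theorem, Feller diffusion, local time,
exponential martingale.

\noindent\emph{Mathematics Subject Classification:} Primary 60J55, 60J80;
Secondary 60G44.

\section*{Introduction}

The local times of reflected Brownian motion, taken when the local time at $0$
reaches a given value, form a critical Feller diffusion indexed by the level.
This goes back to Ray \cite{Ray} and Knight \cite{Kni}. A negative drift
produces a subcritical Feller diffusion. With a positive drift the process
escapes to infinity, and Delmas \cite{Del} showed that one obtains the
supercritical Feller diffusion by adding a reflecting barrier at a level $a$
and taking a projective limit in $a$.

The proofs of this extension known to us are of three kinds. That of Delmas is
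the shortest. He first shows, by a time change and uniqueness for Skorokhod's
problem, that different barriers give compatible processes. He then starts from
the classical Ray--Knight theorem and applies Girsanov's theorem twice, once to
the reflected process and once to a squared Bessel process, where a result of
Pitman and Yor \cite{PY82} ensures that the density is a true martingale. Ba,
Pardoux and Sow \cite{BPS} do not assume the classical theorem. They code binary
Galton--Watson forests by exploration paths, and pass to the limit by tightness
and averaging. They state the result jointly in the level and the initial mass,
and this is the form which we prove. The third approach relies on the excursion
filtration, see Norris, Rogers and Williams \cite{NRW} and Ba and Pardoux
\cite{BP}, where the drift may depend on the local time, and also A\"id\'ekon,
Hu and Shi \cite{AHS}.

Our proof consists of the It\^o--Tanaka formula, an integration by parts, and
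optional stopping. It needs no approximation, change of measure, time change or
excursion theory. Nor does it use the Markov property of, or a uniqueness theorem
for, either of the two processes involved.

The underlying device is classical. For martingale proofs of the driftless
theorem, see McGill \cite{McG}, Revuz and Yor \cite[Chapter XI, \S2]{RY} and
Donati-Martin and Yor \cite[\S3]{DY}, and for related martingales of general
diffusions, see Pitman and Yor \cite{PY03}. With no drift, no barrier and a
single initial mass, our argument is a variant of the one in \cite{RY}, which
rests on a Sturm--Liouville problem and on the Laplace functional of squared
Bessel processes. We replace both by a finite composition of the well-known
Laplace exponents of Feller's diffusion. This function is explicit, and it gives
the finite-dimensional laws directly. Our point is that it vanishes above the
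highest level under consideration, so that the barrier drops out of the
computation whatever the sign of the drift. Three facts which otherwise require
separate proofs, namely the law for a fixed initial mass, the independence of
the increments in that mass, and the compatibility of the barriers, then all
follow from the single formula \eqref{laplaceZ}. We do not recover the results of
\cite{BPS} on discrete trees, which the theorem does not require.

Section 1 fixes the notation and lists the facts from stochastic calculus which
we use. Section 2 computes the Laplace transforms of the local times and of
Feller's diffusion. The theorem is read off from these in Section 3.

\section{Preliminaries}

Fix $\sigma>0$ and $\gamma\in\R$, and put $c=\sigma^2/2$. In the notation of
\cite{BPS}, $\gamma=\alpha-\beta$. We call $a$ \emph{admissible} if either
$0<a<\infty$, or $a=\infty$ and $\gamma\le0$.

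Let $a$ be admissible, let $(\F_s)$ be a filtration satisfying the usual
conditions, and let $B$ be an $(\F_s)$--Brownian motion. Brownian motion with
drift reflected in $[0,a]$ is a continuous adapted process $H^a$ with values in
$[0,a]$ such that
\begin{equation}\label{refl}
H^a_s=\frac{2\gamma}{\sigma^2}s+\frac2\sigma B_s
+\frac12L^a_s(0)-\frac12L^a_s(a^-),\qquad s\ge0.
\end{equation}
Here $L^a_s(t)$ is the semimartingale local time of $H^a$ at level $t$ and time
$s$, in its version which is continuous in $s$ and c\`adl\`ag in $t$. The
nondecreasing processes $L^a_\cdot(0)$ and $L^a_\cdot(a^-)$ grow only when
$H^a=0$ and $H^a=a$ respectively. When $a=\infty$, all terms involving the level
$a$ are to be omitted, here and below. We set $\tau^a_0=0$ and
\[
\tau^a_x=\inf\Big\{s>0:\ L^a_s(0)>\frac4{\sigma^2}x\Big\},\qquad x>0.
\]
Until Section 3 we drop the superscript $a$, and we work with
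$\ell_s(t)=\frac{\sigma^2}{4}L_s(t)$. Then $\tau_x=\inf\{s>0:\ell_s(0)>x\}$ for
$x>0$, and \eqref{refl} becomes
\begin{equation}\label{refl2}
cH_s=\gamma s+\sigma B_s+\ell_s(0)-\ell_s(a^-).
\end{equation}

A Feller diffusion started from $x$ is a continuous nonnegative solution of
\begin{equation}\label{feller}
X^x_t=x+\gamma\int_0^tX^x_r\,dr+\sigma\int_0^t\sqrt{X^x_r}\,dW_r,\qquad t\ge0,
\end{equation}
where $W$ is a Brownian motion. This describes one value of $x$ at a time. As in
\cite{BPS}, the joint law of $\{X^x_t,\ t\ge0,\ x>0\}$ is specified by requiring
that $x\mapsto X^x_\cdot$, with $X^0=0$, have independent and stationary
increments. An identity in law between random fields means that their
finite-dimensional distributions coincide.

We shall use the following standard facts.
\begin{itemize}
\item[(F1)] \cite[Theorem VI.1.5 and Corollary VI.1.6]{RY} If $F$ is a
difference of two convex functions on $\R$, and $g$ is a locally bounded Borel
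function, then
\begin{align*}
F(H_s)&=F(0)+\int_0^sF'_-(H_r)\,dH_r+\frac12\int_\R L_s(t)\,F''(dt),\\
\int_0^sg(H_r)\,dr&=\int_0^\infty g(t)\,\ell_s(t)\,dt.
\end{align*}
\item[(F2)] \cite[Proposition IV.3.4]{RY} If $M$ is a continuous local
martingale with $M_0=0$, then $\exp(-M-\frac12\langle M\rangle)$ is a local
martingale. Hence, if $M+\frac12\langle M\rangle$ is bounded below by a constant
up to a stopping time, the exponential stopped at that time is a bounded
martingale, to which optional stopping applies.
\item[(F3)] \cite[Proposition V.1.8]{RY} If moreover
$\langle M\rangle_\infty=\infty$ a.s., then $\liminf_{s\to\infty}M_s=-\infty$
a.s.
\end{itemize}

\section{Two Laplace transforms}

\subsection{Preliminary results}

We first rewrite the It\^o--Tanaka formula in a convenient way.

\begin{lem}\label{tanaka}
Let $f:\R_+\to\R$ be left-continuous, of locally bounded variation, and
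continuous at $0$. Put $F(h)=\int_0^hf(t)\,dt$. Then
\[
cF(H_s)=\sigma\int_0^sf(H_r)\,dB_r+f(0)\ell_s(0)-f(a)\ell_s(a^-)
+\int_{(0,\infty)}\ell_s(t)\,\big[df(t)+\gamma f(t)\,dt\big].
\]
\end{lem}

\begin{proof}
Extend $f$ by the constant $f(0)$ to the negative half-line, so that $F'_-=f$
and $F''=df$ is carried by $(0,\infty)$. Multiply the first formula of (F1) by
$c$, note that $\frac c2L=\ell$, and substitute \eqref{refl2}. The second formula
of (F1) turns $\gamma\int_0^sf(H_r)\,dr$ into
$\gamma\int_0^\infty f(t)\ell_s(t)\,dt$.
\end{proof}

\begin{lem}\label{finite}
For every $x\ge0$, almost surely $\tau_x<\infty$, $H_{\tau_x}=0$ and
$\ell_{\tau_x}(0)=x$.
\end{lem}

\begin{proof}
Let $x>0$, the case $x=0$ being trivial. Take $f(t)=e^{-\gamma t}$ in Lemma
\ref{tanaka}. The last integral vanishes and $F(H_s)\ge0$, so
\[
\ell_s(0)\ge-\sigma\int_0^se^{-\gamma H_r}\,dB_r.
\]
Since $a$ is admissible, $e^{-\gamma H}$ is bounded below by a positive constant.
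By (F3), $\ell_\cdot(0)$ is unbounded, hence $\tau_x<\infty$. The other two
claims hold because $\ell_\cdot(0)$ is continuous and grows only on the closed set
$\{H=0\}$.
\end{proof}

We now choose the function to which Lemma \ref{tanaka} will be applied. For
$\lambda,t\ge0$ let
\[
v_t(\lambda)=\frac{\lambda e^{\gamma t}}{1+c\lambda\int_0^te^{\gamma r}\,dr},
\qquad\text{so that}\qquad
v_0(\lambda)=\lambda,\quad \partial_tv=\gamma v-cv^2.
\]
Fix levels $0=t_0<t_1<\dots<t_n$ and weights $\lambda_1,\dots,\lambda_n\ge0$. Put
$u=0$ on $(t_n,\infty)$ and then, successively for $i=n,\dots,1$,
\[
u(t)=v_{t_i-t}\big(\lambda_i+u(t_i^+)\big),\qquad t_{i-1}<t\le t_i.
\]
Finally put $u(0)=u(0^+)$. The function $u$ is nonnegative, left-continuous and
piecewise smooth, and it does not depend on $a$. It jumps by $-\lambda_i$ at
$t_i$, and $u'=cu^2-\gamma u$ elsewhere. In other words,
\begin{equation}\label{riccati}
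du(t)+\gamma u(t)\,dt=c\,u(t)^2\,dt-\sum_{i=1}^n\lambda_i\,\delta_{t_i}(dt).
\end{equation}

\subsection{The basic identities}

Write $Z^x_t=\ell_{\tau_x}(t)$.

\begin{prop}\label{propZ}
If $t_n<a$, then for all $0\le x<y$,
\begin{equation}\label{laplaceZ}
\E\Big[\exp\Big(-\sum_{i=1}^n\lambda_i\big(Z^y_{t_i}-Z^x_{t_i}\big)\Big)
\,\Big|\,\F_{\tau_x}\Big]=e^{-(y-x)u(0)}.
\end{equation}
\end{prop}

\begin{proof}
Let $U(h)=\int_0^hu(t)\,dt$ and $M_s=\sigma\int_0^su(H_r)\,dB_r$. By (F1),
$\frac12\langle M\rangle_s=c\int_0^\infty u(t)^2\ell_s(t)\,dt$. Since $u(a)=0$,
Lemma \ref{tanaka} and \eqref{riccati} give
\[
Y_s:=cU(H_s)-u(0)\ell_s(0)+\sum_{i=1}^n\lambda_i\ell_s(t_i)
=M_s+\tfrac12\langle M\rangle_s.
\]
As $U\ge0$ on $\R_+$, we have $Y_s\ge-u(0)y$ for $s\le\tau_y$. Therefore (F2)
yields
\[
\E\big[e^{-(Y_{\tau_y}-Y_{\tau_x})}\,\big|\,\F_{\tau_x}\big]=1.
\]
By Lemma \ref{finite}, $Y_{\tau_z}=-u(0)z+\sum_i\lambda_iZ^z_{t_i}$ for $z=x,y$,
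and \eqref{laplaceZ} follows.
\end{proof}

The corresponding formula for Feller's diffusion is classical. It comes from
the same computation.

\begin{prop}\label{propX}
Every nonnegative solution of \eqref{feller} satisfies
\begin{equation}\label{laplaceX}
\E\Big[\exp\Big(-\sum_{i=1}^n\lambda_iX^x_{t_i}\Big)\Big]=e^{-xu(0)}.
\end{equation}
\end{prop}

\begin{proof}
Let $N_t=\sigma\int_0^tu(r)\sqrt{X^x_r}\,dW_r$, so that
$\frac12\langle N\rangle_t=c\int_0^tu(r)^2X^x_r\,dr$. Integration by parts and
\eqref{feller} give
\[
u(t)X^x_t=u(0)x+N_t+\int_{(0,t)}X^x_r\,\big[du(r)+\gamma u(r)\,dr\big].
\]
By \eqref{riccati}, this reads
\[
u(t)X^x_t-u(0)x+\sum_{i:\,t_i<t}\lambda_iX^x_{t_i}
=N_t+\tfrac12\langle N\rangle_t.
\]
The left-hand side is at least $-u(0)x$, and for $t>t_n$ it equals
$-u(0)x+\sum_i\lambda_iX^x_{t_i}$. It remains to apply (F2) at any such $t$.
\end{proof}

\section{The extended Ray--Knight theorem}

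We restore the superscript $a$. The next statement is Theorem 4.1 of
\cite{BPS}, together with the existence of the projective limit which appears in
it. For fixed $x$ it is Theorem 3.1 of \cite{Del}.

\begin{thm}\label{main}
Let $\sigma>0$ and $\gamma\in\R$. For every admissible $a$,
\begin{equation}\label{RKa}
\big\{L^a_{\tau^a_x}(t),\ 0\le t<a,\ x>0\big\}\eqd
\Big\{\frac4{\sigma^2}X^x_t,\ 0\le t<a,\ x>0\Big\}.
\end{equation}
In particular the fields on the left are compatible as $a$ varies, and their
projective limit $\LL$ satisfies
\[
\big\{\LL_x(t),\ t\ge0,\ x>0\big\}\eqd
\Big\{\frac4{\sigma^2}X^x_t,\ t\ge0,\ x>0\Big\}.
\]
\end{thm}

\begin{proof}
Recall that $L^a_{\tau^a_x}(t)=\frac4{\sigma^2}Z^x_t$. The level $0$ needs no
attention, since $Z^x_0=x=X^x_0$. Fix $0<t_1<\dots<t_n<a$ and
$0=x_0<x_1<\dots<x_m$, and consider the vectors
\[
\Delta_j=\big(Z^{x_j}_{t_i}-Z^{x_{j-1}}_{t_i}\big)_{1\le i\le n}\in\R_+^n,
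\qquad 1\le j\le m.
\]
By \eqref{laplaceZ} and \eqref{laplaceX}, the conditional Laplace transform of
$\Delta_j$ given $\F_{\tau_{x_{j-1}}}$ is the Laplace transform of
$(X^{x_j-x_{j-1}}_{t_i})_{1\le i\le n}$. Hence $\Delta_j$ has the law of that
vector, and it is independent of $\F_{\tau_{x_{j-1}}}$. Since
$\Delta_1,\dots,\Delta_{j-1}$ are measurable with respect to this
$\sigma$--field, the $\Delta_j$ are mutually independent. So $Z$ and $X$ have the
same finite-dimensional distributions below the level $a$, which is \eqref{RKa}.

These distributions do not depend on $a$, as long as $a>t_n$. This is the
compatibility, and Kolmogorov's extension theorem provides $\LL$. Any finite set
of levels lies below some finite $a$, so the last assertion follows from
\eqref{RKa}.
\end{proof}

\begin{rem}
The barrier serves only to make $\tau^a_x$ finite, in Lemma \ref{finite}. In
Proposition \ref{propZ} it enters through the term $u(a)\ell_s(a^-)$, which is
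zero. This is why the supercritical case costs no more than the critical one.
The choice $\gamma=0$, $\sigma=2$, $a=\infty$ gives the classical second
Ray--Knight theorem for reflected Brownian motion.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AHS} E. A\"id\'ekon, Y. Hu and Z. Shi (2020).
An infinite-dimensional representation of the Ray--Knight theorems.
arXiv:2012.01761.

\bibitem{BP} M. Ba and E. Pardoux (2013).
Branching processes with competition and generalized Ray Knight theorem.
arXiv:1304.0710.

\bibitem{BPS} M. Ba, E. Pardoux and A. B. Sow (2012).
Binary trees, exploration processes, and an extended Ray--Knight theorem.
\emph{J. Appl. Probab.} \textbf{49}, 210--225. Cited from arXiv:1305.1208.

\bibitem{Del} J.-F. Delmas (2008).
Height process for super-critical continuous state branching process.
\emph{Markov Process. Related Fields} \textbf{14}, 309--326.
Cited from arXiv:math/0611172.

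\bibitem{DY} C. Donati-Martin and M. Yor (1997).
Some Brownian functionals and their laws.
\emph{Ann. Probab.} \textbf{25}, 1011--1058.

\bibitem{Kni} F. B. Knight (1963).
Random walks and a sojourn density process of Brownian motion.
\emph{Trans. Amer. Math. Soc.} \textbf{109}, 56--86.

\bibitem{McG} P. McGill (1981).
A direct proof of the Ray--Knight theorem.
\emph{S\'eminaire de Probabilit\'es} \textbf{15}, 206--209.

\bibitem{NRW} J. R. Norris, L. C. G. Rogers and D. Williams (1987).
Self-avoiding random walk: a Brownian motion model with local time drift.
\emph{Probab. Theory Related Fields} \textbf{74}, 271--287.

\bibitem{PY82} J. Pitman and M. Yor (1982).
A decomposition of Bessel bridges.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{59}, 425--457.

\bibitem{PY03} J. Pitman and M. Yor (2003).
Hitting, occupation and inverse local times of one-dimensional diffusions:
martingale and excursion approaches.
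\emph{Bernoulli} \textbf{9}, 1--24.

\bibitem{Ray} D. Ray (1963).
Sojourn times of diffusion processes.
\emph{Illinois J. Math.} \textbf{7}, 615--630.

\bibitem{RY} D. Revuz and M. Yor (1999).
\emph{Continuous Martingales and Brownian Motion}, 3rd edn. Springer, Berlin.

\end{thebibliography}

\end{document}
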